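\documentclass[aps,prl,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Full Counting Statistics of Spin Currents for Arbitrary Detector Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which statistics of spin counts can be recorded by any number of
detectors in series, without assuming a model of their quantum dynamics.
The generating function lies between two sharp bounds. At long times the
possible distributions are exactly those of a classical random walk steered by
feedback, and the extreme values of averages follow from a nonlinear diffusion
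equation. We also classify the distributions for three independent detectors.
Their anomalous fourth cumulant obeys a sign rule, and a third cumulant that
vanishes in earlier models can grow as the power $3/2$ of the number of particles.
\end{abstract}
\maketitle

The Full Counting Statistics (FCS) of a conductor is the probability
distribution of the charge that it transfers in a given time~\cite{Levitov}.
When the counted quantities do not commute, this distribution is not a property
of the conductor alone, and the detectors must be included in the
description~\cite{Kindermann,Hofer}. Spin currents are the simplest example,
since a detector that counts one component of spin rotates the other two.

Di Lorenzo and Nazarov~\cite{DN} studied an unpolarized current that passes
several spin detectors in series. For frozen detectors, which have no dynamics,
they expressed the FCS of spin through that of charge. They showed that the
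Projection Postulate (PP), applied to each particle after each detector, is
correct for one or two detectors and fails for three. Letting the phase of the
central detector fluctuate as a Gaussian process, they found an anomalously
large fourth cumulant. Di Lorenzo, Campagnano and Nazarov~\cite{DCN} derived
such a process from a damped oscillator and computed the non-Gaussian
distribution of the counts. In both works the phase ends up as a classical noise
that does not respond to the spins, and all odd cumulants vanish. To our
knowledge, it has remained open which statistics other detectors can produce,
and how far from PP these can be.

In this Letter, we answer this question for any number of detectors with
arbitrary joint dynamics. We bound the generating function for every number of
particles, and we find all the distributions that can occur at long times.
We then obtain the smaller set of distributions available to three independent
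detectors, together with sharp bounds on their cumulants.

The classical side of our argument is Peng's central limit theorem~\cite{Peng},
read as a control problem~\cite{Rokhlin}, and the smoothing method with which
Krylov estimated its rate~\cite{Krylov}. The quantum side uses the Wigner
representation of FCS~\cite{Kindermann} and the wave-packet proof of operator
positivity~\cite{Cordoba}. Central limit theorems for repeated quantum
measurements~\cite{Attal,Carbone} concern one fixed system with time-independent
dynamics. Our estimates are uniform over all detectors, which may have infinitely
many levels and may depend on time and on the length of the run.

We consider $N$ unpolarized spin-$1/2$ particles that pass $K$ detectors, one
particle after another. Detector $a$ has a polarization vector $\bn_a$, a count
$\hat S_a$ and a conjugate phase $\hat\gamma_a$, with
$[\hat\gamma_a,\hat S_b]=i\delta_{ab}$. We keep the coupling of Ref.~\cite{DN}
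and its low-frequency regime, in which a passage is instantaneous and is
described by
\begin{equation}
U(\hat\gamma)=e^{i\hat\gamma_K\bn_K\cdot\bs}\cdots e^{i\hat\gamma_1\bn_1\cdot\bs}.
\label{U}
\end{equation}
We call the detectors together with their environment the apparatus. After the
$k$th passage it evolves with a unitary $W_k$. We assume only that $W_k$
commutes with the counts, so that a detector keeps what it has counted.
(For independent detectors we remove this assumption at the end.) Thus $W_k$ may
describe dissipation, measurements, feedback and coupling between detectors.
A classical phase noise $\theta_k$ is the special case
$W_k=e^{-i(\theta_{k+1}-\theta_k)\cdot\hat S}$. The initial state of the
apparatus is arbitrary but independent of the spins. We write
$\langle\cdot\rangle_k$ for averages after $k$ steps, and
$\Delta^2=\langle|\hat S|^2\rangle_0$ measures how well the counts are set to
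zero. The constants in $O(\cdot)$ depend only on $K$ unless stated otherwise,
and for operators $O(\cdot)$ bounds the norm.

Two functions of the phases will appear. The first is the kernel of
Ref.~\cite{DN} and its continuation to real exponents,
\begin{equation}
\cos\alpha(q,\gamma)=\tfrac12\Tr\left[U(\gamma-q/2)^{-1}U(\gamma+q/2)\right],
\qquad \Lambda(\xi,\gamma)=\cos\alpha(-i\xi,\gamma).
\label{kernel}
\end{equation}
The second is the chain of unit vectors $\bmm_a(\gamma)$ defined by
$U^{-1}\partial U/\partial\gamma_a=i\,\bmm_a\cdot\bs$. The vector $\bmm_a$ is
$\bn_a$ rotated by the preceding detectors. Neighbors keep their angle,
$\bmm_a\cdot\bmm_{a+1}=\bn_a\cdot\bn_{a+1}$, and a change of $\gamma_a$ turns the
rest of the chain about $\bmm_a$. This is the freely rotating chain of polymer
physics. We set
\[
C_{ab}(\gamma)=\bmm_a\cdot\bmm_b,\qquad
D_\gamma=\tfrac12\sum_{a,b}C_{ab}(\gamma)\,\partial_a\partial_b ,
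\]
where $\partial_a$ acts on a vector $x$ of counts.

We shall compare the counts with the classical process
\begin{equation}
X_{k+1,a}=X_{k,a}+\bmm_a(\theta_k)\cdot\boldsymbol{\zeta}_{k+1},\qquad X_0=0,
\label{walk}
\end{equation}
where the $\boldsymbol{\zeta}_k$ are independent standard Gaussian vectors in
three dimensions. The angles $\theta_k$ may depend in any way on the preceding
steps and on independent random numbers. We call this a steered walk.
To compare distributions we use the Wasserstein distance,
$\dist(X,Y)=\sup_f[\E f(X)-\E f(Y)]$, where $f$ runs over the $1$-Lipschitz
functions, $|f(x)-f(x')|\le|x-x'|$.

Our main result is that steered walks describe all quantum detectors. For every
apparatus and every $N$ there is a steered walk such that the measured counts $S$
satisfy
\begin{equation}
\dist(S,X_N)\le\Delta+O(N^{1/4}).
\label{direct}
\end{equation}
The counts themselves are of order $\sqrt N$. Conversely, for every steered walk
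of $M$ steps and every $N\ge M$ there is an apparatus with
$\Delta=\sqrt K N^{1/3}$ and
\begin{equation}
\dist\big(S,\sqrt{N/M}\,X_M\big)=O(MN^{1/3}).
\label{converse}
\end{equation}
Hence, for $\Delta=o(\sqrt N)$, the possible limit distributions of $S/\sqrt N$
are exactly the distributions of $X_M/\sqrt M$, $M=1,2,\dots$, and their limits.
Moreover, for every Lipschitz function $f$,
\begin{equation}
\lim_{N\to\infty}\sup\,\langle f(\hat S/\sqrt N)\rangle_N=u(1,0),\qquad
\partial_tu=\max_\gamma D_\gamma u,\quad u(0,x)=f(x).
\label{pde}
\end{equation}
The supremum is over all apparatuses with $\Delta\le\sqrt KN^{1/3}$, and $u$ is
the viscosity solution.

Large fluctuations are controlled as well. Let
$Z_k(\xi)=\langle e^{\xi\cdot\hat S}\rangle_k$ with real $\xi$ and $Z_0<\infty$.
For every apparatus and every $N$,
\begin{equation}
\Big[\min_\gamma\Lambda(\xi,\gamma)\Big]^N\le\frac{Z_N(\xi)}{Z_0(\xi)}
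\le\Big[\max_\gamma\Lambda(\xi,\gamma)\Big]^N,
\label{bounds}
\end{equation}
and neither bound can be improved.

We prove Eq.~(\ref{bounds}) first. Since $e^{i\mu\cdot\hat\gamma}$ raises
$\hat S$ by $\mu$, we have
$e^{\xi\cdot\hat S/2}U(\hat\gamma)=U_\xi e^{\xi\cdot\hat S/2}$ with
$U_\xi=U(\hat\gamma-i\xi/2)$. The average of $U_\xi^\dagger U_\xi$ over the
incoming spin is $\Lambda(\xi,\hat\gamma)$, and $W_{k+1}$ does not change the
distribution of the counts. Therefore
\[
Z_{k+1}=\big\langle e^{\xi\cdot\hat S/2}\Lambda(\xi,\hat\gamma)
e^{\xi\cdot\hat S/2}\big\rangle_k ,
\]
which lies between $Z_k\min\Lambda$ and $Z_k\max\Lambda$. To see that the bounds
are sharp, take $W_k=1$ and the initial wave function $e^{-i\theta\cdot x}\psi(x)$
in the count representation, where
\[
\psi(x)=(2\pi\ell^2)^{-K/4}e^{-|x|^2/4\ell^2}.
\]
The phases are then Gaussian with mean $\theta$ and variance $1/4\ell^2$. Up to a
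constant factor, $e^{\xi\cdot\hat S/2}$ only displaces the packet in $x$. So
$Z_N/Z_0$ is the average of $\Lambda^N$ over this Gaussian, and it tends to
$\Lambda(\xi,\theta)^N$ as $\ell\to\infty$. At fixed $\ell$ the same formula gives
$N^{-1}\ln Z_N\to\ln\max_\gamma\Lambda$ for all $\xi$. No dynamics makes the
generating function grow faster than it does for frozen detectors.

We turn to Eqs.~(\ref{direct})--(\ref{pde}). The phases do not commute with the
counts, so in a general apparatus they cannot be treated as classical random
variables. We work with operator inequalities instead. Define the Weyl ordering
by linearity from
\[
\Op[e^{iv\cdot\gamma}h(x)]=e^{iv\cdot\hat\gamma/2}h(\hat S)e^{iv\cdot\hat\gamma/2}.
\]
This operator has norm at most $\|h\|=\sup|h|$. Write
$U(\gamma)=\sum_\mu P_\mu e^{i\mu\cdot\gamma}$, where $\mu\in\{\pm1\}^K$ and
$P_\mu$ is the ordered product of the projectors $(1+\mu_a\bn_a\cdot\bs)/2$.
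With $d=(\mu+\mu')/2$ we have
$e^{-i\mu'\cdot\hat\gamma}g(\hat S)e^{i\mu\cdot\hat\gamma}
=\Op[e^{i(\mu-\mu')\cdot\gamma}g(x+d)]$. One passage therefore acts on a function
of the counts as
\begin{equation}
\mathcal E[g]\equiv\tfrac12\Tr_\sigma U^\dagger g(\hat S)U
=\sum_d\Op[p_d(\gamma)g(x+d)],\qquad
\sum_dp_d(\gamma)e^{iq\cdot d}=\cos\alpha(q,\gamma),
\label{step}
\end{equation}
where
$p_d=\frac12\sum_{\mu+\mu'=2d}\Tr(P_{\mu'}^\dagger P_\mu)e^{i(\mu-\mu')\cdot\gamma}$.
The $p_d$ may be negative. They are trigonometric polynomials whose coefficients
and frequencies are $O(1)$. If only $q_a$ is nonzero, $\cos\alpha=\cos q_a$, so
each count taken alone performs a simple random walk.

The matrix in Eq.~(\ref{kernel}) belongs to $SU(2)$ and equals
$1+i\sum_aq_a\bmm_a\cdot\bs+O(q^2)$. Reversing $q$ inverts it and leaves its trace
unchanged. Hence $\cos\alpha=1-\frac12\sum C_{ab}q_aq_b+O(q^4)$, which fixes the
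moments of $p_d$ up to third order. Taylor's formula then gives
\begin{equation}
\mathcal E[g]=\Op[g+D_\gamma g]+O(\|\partial^4g\|),
\label{qtaylor}
\end{equation}
where $\|\partial^jg\|$ is the largest supremum of a $j$th derivative.
One step of the walk (\ref{walk}) acts as
$G_\theta g(x)=\E\,g(x+\bmm(\theta)\cdot\boldsymbol{\zeta})$, and it has the same
expansion,
\begin{equation}
G_\theta g=g+D_\theta g+O(\|\partial^4g\|).
\label{ctaylor}
\end{equation}

Fix a $1$-Lipschitz function $f$. We may take it bounded, because truncation is
harmless when second moments are bounded. For an integer $n$ define
\begin{equation}
f_0=f,\qquad f_{k+1}(x)=\max_\theta\,G_\theta^{\,n}f_k(x).
\label{bellman}
\end{equation}
Every $f_k$ is $1$-Lipschitz. By backward induction, $f_M(0)$ is the largest value
of $\E f(\sqrt n\,X_M)$ over steered walks. We denote by a bar the convolution
with the Gaussian density $\psi^2$, with $\ell\ge1$. For a $1$-Lipschitz $h$ we
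have $\|\bar h-h\|=O(\ell)$ and $\|\partial^j\bar h\|=O(\ell^{1-j})$ for
$1\le j\le4$.

To bound $\langle f\rangle_N$ from above, take $n=1$ and put $g_k=\bar f_k$.
Convolution commutes with $G_\gamma$, so $g_{k+1}\ge G_\gamma g_k$ for every
$\gamma$. By Eq.~(\ref{ctaylor}),
\[
g_{k+1}(y)-g_k(y)-D_\gamma g_k(y)\ge-O(\ell^{-3})
\]
for all $y$ and $\gamma$. At fixed $y$ this remains true when $\gamma$ is replaced
by $\hat\gamma$, since the phases commute with each other. We multiply by
$\psi(\hat S-y)$ on both sides and integrate over $y$, which preserves the
inequality. The identity
$\psi(x+v/2)\psi(x-v/2)=e^{-|v|^2/8\ell^2}\psi^2(x)$ gives
\begin{equation}
\int dy\;\psi(\hat S-y)\,e^{iv\cdot\hat\gamma}h(y)\,\psi(\hat S-y)
=e^{-|v|^2/8\ell^2}\Op[e^{iv\cdot\gamma}\bar h(x)].
\label{sandwich}
\end{equation}
Only the term $D_\gamma g_k$ contains frequencies $v\ne0$. The prefactors in
Eq.~(\ref{sandwich}) differ from one by $O(\ell^{-2})$, and they multiply second
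derivatives that are $O(\ell^{-1})$. Hence
$\Op[\bar g_{k+1}-\bar g_k-D_\gamma\bar g_k]\ge-O(\ell^{-3})$, and
Eq.~(\ref{qtaylor}) yields
\begin{equation}
\mathcal E[\bar g_k]\le\bar g_{k+1}(\hat S)+O(\ell^{-3}).
\label{key}
\end{equation}
The right side depends on the counts alone, so it commutes with the evolution
between passages. This is why the dynamics drops out. Applying Eq.~(\ref{key})
$N$ times, we obtain
$\langle\bar g_0\rangle_N\le\langle\bar g_N\rangle_0+O(N\ell^{-3})$. Removing the
smoothing costs $O(\ell)$, and the choice $\ell=N^{1/4}$ gives
\begin{equation}
\langle f(\hat S)\rangle_N\le f_N(0)+\Delta+O(N^{1/4}).
\label{upper}
\end{equation}

For the opposite bound we build an apparatus. Take $n=\lfloor N/M\rfloor$ in
Eq.~(\ref{bellman}), set $\ell=N^{1/3}$, and start from the packet $\psi$. The
particles are divided into $M$ blocks of length $n$. Before each block the counts
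are measured weakly, with Kraus operators $\psi(\hat S-y)$. If $b$ further blocks
will follow this one, the apparatus chooses (measurably) the angles $\theta$ that
maximize $G_\theta^{\,n}f_b(y)$. It applies $e^{-i\theta\cdot\hat S}$ before the
block and $e^{i\theta\cdot\hat S}$ after it, so the particles see the phases
$\hat\gamma+\theta$. All these operations commute with the counts.

Passages do not change the distribution of $\hat\gamma$. Each measurement,
averaged over $y$, adds a variance $1/4\ell^2$ to each phase. So if
$\delta^2=\langle|\hat\gamma|^2\rangle$ in the state conditioned on the readings,
then $\E\,\delta=O(\sqrt M/\ell)$. By the Cauchy--Schwarz inequality,
\[
\big|\langle\Op[e^{iv\cdot\gamma}h]\rangle-\langle h(\hat S)\rangle\big|
\le|v|\,\delta\,\|h\|.
\]
Equations~(\ref{qtaylor}) and (\ref{ctaylor}) then show that one passage replaces
$\langle g\rangle$ by $\langle G_\theta g\rangle$, with an error
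$O(\delta\|\partial^2g\|+\|\partial^4g\|)$. We use this for
$g=G_\theta^{\,j}\bar f_b$ with $j=0,\dots,n-1$, and find that
\[
\langle f_b\rangle_{\rm after}=\langle G_\theta^{\,n}f_b\rangle_{\rm before}
+O(\ell+n\delta/\ell+n/\ell^3)
\]
across the block. The choice of $\theta$ and the Lipschitz property give
$G_\theta^{\,n}f_b(x)\ge f_{b+1}(x)-2|x-y|$. The mean of $|\hat S-y|$ is
$O(\ell)$, and the averaged measurement does not change the distribution of the
counts. Each block thus loses at most $O(\ell+n\sqrt M/\ell^2)$. The fewer than
$M$ remaining particles cost $O(1)$ each, by Eq.~(\ref{step}). Altogether,
\begin{equation}
\langle f(\hat S)\rangle_N\ge f_M(0)-O(MN^{1/3}).
\label{lower}
\end{equation}

So far the walk in Eq.~(\ref{upper}) and the apparatus in Eq.~(\ref{lower}) depend
on $f$. This dependence is removed by the minimax theorem~\cite{Fan}: for a
function that is affine on each of two convex sets, one of which is compact and on
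which it is continuous, the supremum over that set and the infimum over the other
can be exchanged. The $1$-Lipschitz functions with $f(0)=0$ form a convex set that
is compact under locally uniform convergence, and averages depend continuously on
$f$ by dominated convergence. The distributions of steered walks form a convex
set, and so do those of apparatuses with given $\Delta$, because one may toss a
coin at the start. Exchanging the order turns Eq.~(\ref{upper}) into
Eq.~(\ref{direct}). It turns Eq.~(\ref{lower}) into Eq.~(\ref{converse}), since
replacing $\sqrt n$ by $\sqrt{N/M}$ costs only $O(\sqrt M)$.

Finally, Peng's theorem~\cite{Peng} states that the maximum of
$\E f(X_M/\sqrt M)$ over steered walks tends to $u(1,0)$ as $M\to\infty$.
Equation~(\ref{direct}) gives the upper bound in Eq.~(\ref{pde}).
Equation~(\ref{converse}) gives the lower bound, if we let first $N$ and then $M$
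tend to infinity.

For one or two detectors the matrix $C$ does not depend on the phases.
Equation~(\ref{pde}) is then linear, and every apparatus gives the Gaussian limit
predicted by PP. The same holds for any $K$ if at most one pair of neighboring
detectors is non-collinear. If $(a,a+1)$ and $(b,b+1)$ are two successive
non-collinear pairs, then $C_{a,b+1}$ varies with $\gamma_b$, and the limit
depends on the dynamics.

Let us now consider three detectors. Put $c_j=\bn_j\cdot\bn_2$ and
$s_j=(1-c_j^2)^{1/2}$ for $j=1,3$, and $A=s_1^2s_3^2$. Let $\phi$ be the azimuth
of $\bn_3$ about $\bn_2$, measured from $\bn_1$. The only variable entry of $C$ is
$C_{13}=c_1c_3+\sqrt A\cos(2\gamma_2+\phi)$. The extreme values of $\Lambda$ in
Eq.~(\ref{bounds}) are $\Lambda_{PP}\pm\sqrt A\,|\sinh\xi_1\sinh\xi_3|$, where
$\Lambda_{PP}$ is the average of $\Lambda$ over $\gamma_2$ and is the PP
result~\cite{DN}.

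The apparatus that we built above lets the detectors share their readings.
Suppose instead that they are independent, which means that the initial state and
all $W_k$ factorize, each detector having its own environment. For
$\Delta=o(\sqrt N)$ we find that the limit distributions of $x=S/\sqrt N$ are
exactly those of the form
\begin{equation}
x_2=B_1,\qquad x_j=c_jB_1+s_jz_j\quad(j=1,3),\qquad r=\int_0^1\beta_t\,dt .
\label{three}
\end{equation}
Here $B_t$ is a standard Brownian motion, and $\beta_t\in[-1,1]$ is any process
that does not anticipate it: the increments of $B$ after time $t$ are independent
of the history of $(B,\beta)$ up to $t$. Given $B$ and $\beta$, the pair
$(z_1,z_3)$ is centered Gaussian with unit variances and correlation $r$. All the
quantum dynamics is thus reduced to the single random number $r$, and PP is the
case $r=0$.

To derive Eq.~(\ref{three}), note that operators belonging to different detectors
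and different particles commute. We may therefore let detector 1 act on all the
particles, then detector 2, and then detector 3. Let $\Sigma_a$ be the sum of
$\bn_a\cdot\bs$ over the particles. The total evolution $V_a$ of detector $a$
conserves each term of this sum, and $V_a^\dagger\hat S_aV_a=\hat S_a+\Sigma_a$.
In $\langle e^{iq\cdot\hat S}\rangle_N$, the trace over detector 1 then replaces
the unit matrix of the incoming spins by $e^{iq_1\Sigma_1}$, and the trace over
detector 3 leaves the observable $e^{iq_3\Sigma_3}$. For detector 2 we use
$e^{iq_2\hat S_2/2}V_2=V_2e^{iq_2(\hat S_2+\Sigma_2)/2}$ and the corresponding
identity for $V_2^\dagger$. Dropping the initial counts from these exponentials
costs $O(|q|\Delta)$. The trace over the spins, in the eigenbasis $|\mu\rangle$ of
$\bn_2\cdot\bs$, gives
\begin{equation}
\langle e^{iq\cdot\hat S}\rangle_N=\Tr\mathcal L_N\cdots\mathcal L_1\rho_2
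+O(|q|\Delta),\qquad
\mathcal L_k\rho=\tfrac12\sum_{\mu,\mu'=\pm}\kappa_{\mu\mu'}\,
w_\mu\rho\,w_{\mu'}^\dagger .
\label{L}
\end{equation}
Here $\rho_2$ is the initial state of the central detector,
$w_\mu=W_ke^{i\mu\hat\gamma_2}$ with its own factor of $W_k$, and
$\kappa_{\mu\mu'}=e^{iq_2(\mu+\mu')/2}
\langle\mu|e^{iq_1\bn_1\cdot\bs}|\mu'\rangle
\langle\mu'|e^{iq_3\bn_3\cdot\bs}|\mu\rangle$. Explicitly,
\[
\kappa_{\mu\mu}=e^{i\mu q_2}\prod_{j=1,3}(\cos q_j+i\mu c_j\sin q_j),\qquad
\kappa_{\pm\mp}=-\eta\,e^{\pm i\phi},\qquad \eta=\sqrt A\sin q_1\sin q_3 .
\]

We write Eq.~(\ref{L}) as an average over quantum trajectories of a fictitious
measurement. At each step it has four outcomes, $\mu=\pm1$ or $\nu=\pm1$, to which
we assign Kraus operators and weights $h$ as follows:
\begin{equation}
\begin{aligned}
&\sqrt{(1-\epsilon)/2}\;w_\mu, &\qquad h&=1+(\kappa_{\mu\mu}-1)/(1-\epsilon),\\
&\tfrac12\sqrt\epsilon\,(e^{i\phi}w_++\nu w_-), & h&=1-\nu\eta/\epsilon .
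\end{aligned}
\label{kraus}
\end{equation}
The sum of the four Kraus maps preserves the trace, and their sum with the weights
$h$ is $\mathcal L_k$. Hence the trace in Eq.~(\ref{L}) equals $\E\prod_kh_k$
exactly. Let $\mu_k$ or $\nu_k$ be the outcome of step $k$, the other one being set
to zero. Whatever the previous outcomes, $\mu_k=\pm1$ with probability
$(1-\epsilon)/2$ each. The conditional mean of $\nu_k$ is $\epsilon\beta_k$, where
$\beta_k=\langle\cos(2\hat\gamma_2+\phi)\rangle$ in the state conditioned on the
previous outcomes.

Now replace $q$ by $q/\sqrt N$ and take $\epsilon=N^{-1/2}$. With
$Q=q_2+c_1q_1+c_3q_3$, and with error constants that depend on the fixed $q$, the
two kinds of outcome give
\[
\ln h=\frac{i\mu Q}{(1-\epsilon)\sqrt N}-\frac{s_1^2q_1^2+s_3^2q_3^2}{2N}
+O(N^{-3/2}),\qquad
\ln h=-\frac{\nu\sqrt A\,q_1q_3}{\sqrt N}+O(N^{-1}).
\]
The number $L$ of outcomes of the second kind is binomial with mean $\sqrt N$.
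So the sum of the errors tends to zero in probability, and
$|\prod h_k|\le e^{O(1+L/\sqrt N)}$ has a bounded second moment. The martingale
$N^{-1/2}\sum_k(\nu_k-\epsilon\beta_k)$ has variance at most $\epsilon$. In terms
of $B^N_t=N^{-1/2}\sum_{k\le Nt}\mu_k$ and $R^N_t=N^{-1}\sum_{k\le Nt}\beta_k$, we
conclude that
\begin{equation}
\langle e^{iq\cdot\hat S/\sqrt N}\rangle_N=
\E\exp\Big[iQB^N_1-\tfrac12(s_1^2q_1^2+s_3^2q_3^2)-\sqrt A\,q_1q_3R^N_1\Big]+o(1).
\label{mixture}
\end{equation}
By Donsker's theorem $B^N$ tends to a Brownian motion, and $R^N$, linearly
interpolated, is $1$-Lipschitz. Every subsequence therefore has a further
subsequence along which the pair converges in distribution. The later increments
of $B^N$ are independent of the past of the pair, and this property passes to the
limit $(B,R)$. Taking for $\beta$ the left derivative of $R$, we recognize in
Eq.~(\ref{mixture}) the characteristic function of Eq.~(\ref{three}).

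Conversely, let $(B,\beta)$ be given, and divide $[0,1]$ into $M$ equal intervals.
On each interval replace $\beta$ by its average over the preceding one, and by zero
on the first. This changes $r$ by at most $1/M$. Since $\beta$ does not anticipate
$B$, the new value after time $b/M$ can be realized as a measurable function
$\beta^{(b)}(B_{1/M},\dots,B_{b/M},\omega)$, where $\omega$ is a uniform random
number independent of $B$~\cite{Kallenberg}. We approximate these functions in the
mean by continuous ones with values in $[-1,1]$.

We then use the block apparatus constructed above for the central detector alone.
After its readings $y_1,\dots,y_b$ at the ends of the first $b$ blocks, it chooses
$\theta$ so that
$\cos(2\theta+\phi)=\beta^{(b)}(y_1/\sqrt N,\dots,y_b/\sqrt N,\omega)$.
The derivation of Eq.~(\ref{mixture}) is unchanged if we add the readings and
$\omega$ to the trajectory. The phase stays within $O(\sqrt M/\ell)$ of $\theta$ in
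the root mean square, so $\E|\beta_k-\beta^{(b)}|\to0$ uniformly within the block.
When $\nu$ is ignored, an outcome of the second kind is an unrecorded step $\pm1$
of the count. Hence $y_b-\sqrt NB^N_{b/M}$ has mean square
$O(\ell^2+\epsilon N)=o(N)$. So $(B^N_1,R^N_1)$ tends to the approximating pair,
and refining the approximation slowly as $N$ grows completes the proof of
Eq.~(\ref{three}).

The cumulants follow at once. Because each count performs a simple random walk,
those of order up to four converge together with the distribution whenever
$\langle|\hat S|^6\rangle_0=O(N^3)$. For $\tilde S_j=S_j-c_jS_2$,
Eq.~(\ref{three}) gives
\begin{equation}
N^{-2}\cum{\tilde S_1^2\tilde S_3^2}\to2A\Var r,\qquad 0\le2A\Var r\le2A .
\label{fourth}
\end{equation}
The upper bound is reached by a constant $\beta=\pm1$ of random sign. For $A>0$
the lower bound is reached exactly when the limit distribution is Gaussian.
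A phase with a short correlation time $\tau_c$, observed for a time $\tau$, has
$\Var r\propto\tau_c/\tau$, which is the form of the anomalous term in
Ref.~\cite{DN}.

Coupled detectors can violate the sign rule in Eq.~(\ref{fourth}). Take
$c_1=c_3=0$ and a walk of two steps, with $C_{13}=0$ in the first step and
$C_{13}=-\sgn(X_{1,1}X_{1,3})$ in the second. For $x=X_2/\sqrt2$ we get
$\E\,x_1x_3=0$ and $\E\,x_1^2x_3^2=\frac32-\E|X_{1,1}X_{1,3}|$. The cumulant is
$\frac12-\frac2\pi<0$, and by Eq.~(\ref{converse}) an apparatus realizes it.
A negative cumulant of order $N^2$ therefore proves that the detectors are not
independent.

For the third cumulant we use $\E\,x_1x_2x_3=\sqrt A\,\E[B_1r]$,
$\E[B_1\beta_t]=\E[B_t\beta_t]$ and $\E|B_t|=\sqrt{2t/\pi}$. This gives
\begin{equation}
N^{-3/2}\cum{S_1S_2S_3}\to\sqrt A\int_0^1\E[B_t\beta_t]\,dt,\qquad
\Big|\sqrt A\int_0^1\E[B_t\beta_t]\,dt\Big|\le\frac23\sqrt{\frac{2A}{\pi}},
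\label{third}
\end{equation}
with equality for $\beta_t=\sgn B_t$. The cumulant vanishes when the phase is a
noise independent of the spins, as in Refs.~\cite{DN,DCN}. It thus measures the
response of the detector to its own count.

No designed feedback is needed to see this effect. Let the central detector be a
free pointer, $W_k=\exp(-i\lambda\hat S_2^2/4N^{3/2})$, prepared in the packet
$\psi$ with $\ell=N^{1/3}$. Each step advances $2\hat\gamma_2$ by
$\lambda\hat S_2/N^{3/2}$. The estimate of the unrecorded steps used above then
gives $\beta_t=\cos(\phi+\lambda I_t)$ with $I_t=\int_0^tB_s\,ds$. Since $I_t$ is
Gaussian, with variance $t^3/3$ and covariance $t^2/2$ with $B_t$, we have
$\E[B_t\beta_t]=-\frac12\lambda t^2e^{-\lambda^2t^3/6}\sin\phi$. Therefore
\begin{equation}
N^{-3/2}\cum{S_1S_2S_3}\to(\bn_1\times\bn_2)\cdot\bn_3\;
\frac{1-e^{-\lambda^2/6}}{\lambda}.
\label{pointer}
\end{equation}
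The sign of this cumulant reveals the handedness of the three detectors, although
the current is unpolarized.

We close by relaxing two assumptions. First, the particles may come from a
conductor. In the picture of Ref.~\cite{Levitov}, transport consists of independent
attempts, in which an electron of each spin is transferred forward with probability
$T_+$ and backward with probability $T_-$. According to Ref.~\cite{DN}, an attempt
has the kernel
$\prod_\pm[1+T_+(e^{\pm i\alpha}-1)+T_-(e^{\mp i\alpha}-1)]$ in place of
$\cos\alpha$. At zero temperature $T_-=0$, and the kernel is $1-p+p\cos\alpha$
with $p=2T_+(1-T_+)$~\cite{DCN}. The conductor then emits unpolarized spins at
random times, and our results apply after conditioning on these times.

At any temperature the kernel is $\E e^{i\alpha J}$, where $J$ is the difference of
two independent copies of a variable with values $0,\pm1$. Since $J$ is symmetric
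and $P(J=0)\ge P(J=2)$, this is the kernel of a rotation-invariant mixture of spins
$0$, $1/2$ and $1$. The proof of Eq.~(\ref{bounds}) applies to such a particle,
with $\Lambda=\cosh\alpha'$ replaced by $\E\cosh(J\alpha')$, which increases with
$\Lambda$. If $e^{-\tau F_c(\chi)}$ is the generating function of charge, it
follows that $\ln(Z/Z_0)$ lies between the values of
$-\frac\tau2\sum_\pm F_c(\pm\alpha)$ at $\cos\alpha=\min\Lambda$ and at
$\cos\alpha=\max\Lambda$. The relation between spin and charge that Ref.~\cite{DN}
found for frozen detectors thus bounds the statistics of all the others.

Second, independent detectors need not conserve their read-out. Let detector $a$
undergo arbitrary unitaries $w_\pm$, which may differ from particle to particle,
when a spin $\pm\bn_a$ passes. Assume only that a final reading $\hat R_a$
reproduces $\Sigma_a$ with root-mean-square error $\Delta'=o(\sqrt N)$ on
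unpolarized particles. Attach to the detector an extra count $\hat S_a$, prepared
in a Gaussian packet with $\Delta'\ll\ell\ll\sqrt N$ and coupled through
$e^{i\hat\gamma_a\Sigma_a}$. The enlarged detector belongs to our model. Indeed, if
$e^{2i\hat\theta}=w_-^\dagger w_+$, then
\[
w_\mu e^{i\mu\hat\gamma_a}=w_-e^{i\hat\theta}\,e^{i\hat\theta\hat S_a}\,
e^{i\mu\hat\gamma_a}\,e^{-i\hat\theta\hat S_a},
\]
and all factors other than $e^{i\mu\hat\gamma_a}$ commute with the count.

The spins that enter each detector are unpolarized and independent of it.
Replacing $e^{i\hat\gamma_a\Sigma_a}$ by $e^{i\hat\gamma_a\hat R_a}$ therefore
changes the purified final state by at most $\Delta'/2\ell$ in norm. After this
replacement for every $a$, the extra counts are simply the readings of the original
detectors plus a noise of width $\ell$. So the readings and the extra counts have
the same limit distributions. Equation~(\ref{three}), and the description by
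steered walks, thus apply to all accurate independent detectors that conserve the
spin component they measure.

In conclusion, we have bounded the FCS of spin currents for all detector dynamics,
and we have shown that its possible long-time distributions are those of classical
steered walks. For three independent detectors the whole deviation from the
Projection Postulate is carried by one random correlation coefficient, which gives
sharp bounds on the third and fourth cumulants. Two questions remain open. We have
not determined which steered walks can be realized by four or more independent
detectors, and we do not know whether the exponent $1/4$ in Eq.~(\ref{direct}) is
optimal.

\end{document}
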